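\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the slope theorem for Markov numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Markov numbers are labeled by lattice points with coprime coordinates. Lee, Li, Rabideau and Schiffler showed that they increase from left to right on lines of slope at least $-\frac87$, that they decrease on lines of slope at most $-\frac54$, and that monotonicity can fail for the slopes $-\frac65$ and $-\frac76$.

We derive this theorem directly from the recursion that defines the Markov tree. The argument takes place in one finite row of the Farey tree. It uses no cluster algebras, no hyperbolic geometry and no limits.

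The same argument gives the optimal slopes found by Gaster, as well as Huang's extension to lattice points whose coordinates are not coprime.
\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{eq markov}
x^2+y^2+z^2=3xyz
\end{equation}
goes back to Markov's work of 1879 and 1880 on binary quadratic forms \cite{M}. Its solutions in positive integers are the \emph{Markov triples}, and their entries $1,2,5,13,29,34,\ldots$ are the \emph{Markov numbers}. These numbers classify the irrationals that are hardest to approximate by fractions. The uniqueness conjecture, which originates in a 1913 paper of Frobenius \cite{F}, predicts that a Markov triple is determined, up to order, by its largest entry. The book \cite{A} gives an account of the subject.

\subsection{Aigner's conjectures}
Each reduced fraction $\frac pq\in[0,1]$ labels a Markov number $m_{\frac pq}$, by a rule that we recall in Section \ref{sect farey}. The uniqueness conjecture says that different labels carry different numbers, so it is natural to ask how these numbers are ordered. Aigner \cite{A} conjectured that $m_{\frac pq}$ grows with $q$ when $p$ is fixed, with $p$ when $q$ is fixed, and with $q$ when $p+q$ is fixed. The first statement was proved in \cite{RS}, and all three in \cite{LLRS,LPTV,McS}.

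\subsection{Main results}
Let $F$ be the set of lattice points $(q,p)$ with $1\le p<q$ and $\gcd(p,q)=1$. Given a line $y=ax+b$, read the numbers $m_{\frac pq}$ at its points $(q,p)\in F$ from left to right. If this sequence is strictly increasing, or strictly decreasing, we say that the Markov numbers \emph{increase}, or \emph{decrease}, along the line. Our purpose is to give a short proof of the following theorem of Lee, Li, Rabideau and Schiffler \cite[Theorem 1.2]{LLRS}.

\begin{thm}\label{main thm}\
\begin{itemize}
\item[(a)] If $a\ge-\frac87$, the Markov numbers increase along every line of slope $a$.
\item[(b)] If $a\le-\frac54$, the Markov numbers decrease along every line of slope $a$.
\item[(c)] For $a=-\frac65$ and for $a=-\frac76$, there is a line of slope $a$ along which they neither increase nor decrease.
\end{itemize}
\end{thm}

Parts (a) and (b) come from a single estimate. Put $L(q,p)=\operatorname{arccosh}\bigl(\frac32m_{\frac pq}\bigr)$, which is a strictly increasing function of $m_{\frac pq}$. With $\phi=\frac{1+\sqrt5}2$ and $\psi=1+\sqrt2$, define
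\begin{align*}
\alpha_-&=\ln\frac{3\psi}{\sqrt8}=0.9402\ldots, & \alpha_+&=\ln\phi^2=0.9624\ldots,\\
\beta_-&=\ln\frac{3\phi}{\sqrt5}=0.7751\ldots, & \beta_+&=\ln\frac{\sqrt8\,\psi}{3}=0.8224\ldots.
\end{align*}

\begin{thm}\label{thm box}
For any two points $(q,p),(q',p')\in F$ there are real numbers $\alpha,\beta$ with $\alpha_-<\alpha\le\alpha_+$ and $\beta_-<\beta<\beta_+$ such that
\[L(q',p')-L(q,p)=\alpha\,(q'-q)+\beta\,(p'-p).\]
\end{thm}

Since $\alpha>\beta>0$, all three of Aigner's conjectures can be read off from this formula.

\subsection{Ingredients for the proof}
The proof rests on a remark about quadratic polynomials: if $3m_{\frac pq}=A+B$ with $AB>1$, then $L(q,p)>\ln A$. We use it twice. The Markov numbers at the Farey neighbors of a fixed fraction satisfy a linear recurrence, and solving the recurrence produces such decompositions. It follows that the piecewise linear interpolation of $L$ on any row of the Farey tree is convex. Binet's formulas for the Fibonacci and Pell numbers are also decompositions of this kind, and they bound the first and the last linear piece. All other pieces lie between these two.

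Section \ref{sect farey} recalls the labeling, and Section \ref{sect length} proves the convexity. Both theorems are proved in Section \ref{sect proof}. Section \ref{sect comment}, which is not needed for them, treats coordinates that are not coprime.

Several proofs of Theorem \ref{main thm} are known. The original one, and its sharpening by Huang \cite{Hu}, depend on snake graphs, skein relations and a Ptolemy inequality for curves in the plane. The others use convexity. The number $2L$ is the length of a simple closed geodesic on the modular torus \cite{C}, and McShane and Rivin \cite{MR} and Fock \cite{Fo} showed geometrically that $L$ extends to a convex function. McShane \cite{McS} deduced Aigner's conjectures from this, and Gaster \cite{G} found the optimal slopes by computing one-sided derivatives. Hines \cite{Hi} obtained the convexity from the linear recurrence. Recently O'Sullivan \cite{O} gave a self-contained treatment without hyperbolic geometry, which covers more general trees and includes Gaster's theorem.

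The papers \cite{G,Hi,O} are the closest to this one. The function $L$, the use of the recurrence, and the plan of combining convexity with two extreme slopes belong to the work just described, and the Fibonacci and Pell numbers mark the extreme cases already in \cite{LLRS}. The simplification is that we never pass to a limit. The proofs in \cite{G,O} need a continuous extension of $L$, its one-sided derivatives, and a translation of these derivatives into slopes of a level curve. Here those steps are replaced by the remark above, which holds at every finite stage and supplies both the convexity and the extreme slopes.

\section{Relation to the Farey tree}\label{sect farey}

We identify the fraction $\frac pq$ with the vector $v=(q,p)$ and write $m(v)=m_{\frac pq}$.

\subsection{Rows}
The first \emph{row} is the list $R_1=\bigl((1,0),(1,1)\bigr)$. The row $R_{n+1}$ is obtained from $R_n$ by inserting $u+w$ between every two consecutive vectors $u,w$. Thus
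\[R_2=\bigl((1,0),(2,1),(1,1)\bigr),\qquad R_3=\bigl((1,0),(3,1),(2,1),(3,2),(1,1)\bigr).\]
The row $R_n$ begins with $(1,0),(n,1)$ and ends with $(n,n-1),(1,1)$. We use two standard facts \cite[\S4.5]{GKP}. Consecutive vectors $u,w$ of a row satisfy $\det(u,w)=1$, so slopes increase along the row. Every point of $F$ belongs to $R_n$ for all large $n$.

\subsection{The Markov tree}
The labeling of the Markov numbers is defined as follows \cite[Chapter 3]{A}. Set $m(1,0)=1$, $m(2,1)=5$ and $m(1,1)=2$. Whenever $v=u+w$ has been inserted between $u$ and $w$, the two vectors that the next row inserts beside $v$ receive the values
\begin{equation}\label{eq rule}
m(u+v)=3\,m(u)\,m(v)-m(w),\qquad m(v+w)=3\,m(v)\,m(w)-m(u).
\end{equation}
Each formula exchanges the two roots of \eqref{eq markov}, viewed as a quadratic equation in one variable. By induction, $(m(u),m(v),m(w))$ is therefore a Markov triple, and the product of the two roots is
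\begin{equation}\label{eq product}
m(u+v)\,m(w)=m(u)^2+m(v)^2.
\end{equation}

\section{The Markov length}\label{sect length}

\begin{definition}
Let $\rho(v)>1$ be the larger root of $X^2-3m(v)X+1$, so that $3m(v)=\rho(v)+\rho(v)^{-1}$. The \emph{Markov length} of $v$ is $L(v)=\ln\rho(v)$. We also put
\[K(v)=\frac{\rho(v)+\rho(v)^{-1}}{\rho(v)-\rho(v)^{-1}}>1.\]
\end{definition}

This is the function $L$ of the introduction.

\begin{lemma}\label{lem roots}
If $3m(v)=A+B$ for real numbers $A,B$ with $AB>1$, then $0<A<\rho(v)$.
\end{lemma}

\begin{proof}
The polynomial $X^2-3m(v)X+1$ takes the value $1-AB<0$ at $X=A$. Hence $A$ lies between its roots $\rho(v)^{-1}$ and $\rho(v)$.
\end{proof}

\begin{prop}\label{prop convex}
Let $u',v,w'$ be three consecutive vectors of a row. Then $u'+w'=kv$ for an integer $k$, and
\[L(u')+L(w')-k\,L(v)>2\ln K(v)>0.\]
\end{prop}

\begin{proof}
Suppose that $v=u+w$ was inserted between $u$ and $w$, and that this happened $j\ge0$ rows earlier. Then $u'=u+jv$ and $w'=w+jv$, so $k=2j+1$. Define a two-sided sequence by
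\[x_i=3m(u+iv),\qquad x_{-1-i}=3m(w+iv)\qquad(i\ge0).\]
By \eqref{eq rule} we have $x_{i+1}+x_{i-1}=3m(v)\,x_i$ for all $i\in\mathbb Z$. Writing $\rho=\rho(v)$, we conclude that
\[x_i=A\rho^{i}+B\rho^{-i}\qquad(i\in\mathbb Z)\]
for some real numbers $A,B$. Now \eqref{eq product} gives
\[AB\,(\rho-\rho^{-1})^2=x_1x_{-1}-x_0^2=9m(v)^2=(\rho+\rho^{-1})^2,\]
that is, $AB=K(v)^2>1$. Lemma \ref{lem roots} thus applies to $3m(u')=x_j$ and to $3m(w')=x_{-1-j}$, and it yields
\[\rho(u')\,\rho(w')>A\rho^{j}\cdot B\rho^{j+1}=K(v)^2\rho^{k}.\]
Take logarithms.
\end{proof}

\section{Proof of the main results}\label{sect proof}

We first look at the two ends of a row, where the Fibonacci and Pell numbers appear.

\begin{lemma}\label{lem ends}
We have $L(1,0)=\alpha_+$ and $L(1,1)=\alpha_-+\beta_+$. For all $n\ge1$,
\[L(n,1)>n\alpha_++\beta_-\qquad\text{and}\qquad L(n,n-1)>n\alpha_-+(n-1)\beta_+.\]
\end{lemma}

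\begin{proof}
The equalities say that $\rho(1,0)=\phi^2$ and $\rho(1,1)=\psi^2$, which is immediate. By \eqref{eq rule}, the numbers $m(n,1)=2,5,13,\ldots$ satisfy $y_{n+1}=3y_n-y_{n-1}$, and the numbers $m(n,n-1)=1,5,29,\ldots$ satisfy $y_{n+1}=6y_n-y_{n-1}$. Solving these recurrences gives Binet's formulas
\[3m(n,1)=\frac3{\sqrt5}\,\phi^{2n+1}+\frac3{\sqrt5}\,\phi^{-2n-1},\qquad
3m(n,n-1)=\frac3{\sqrt8}\,\psi^{2n-1}+\frac3{\sqrt8}\,\psi^{1-2n}.\]
The two summands have product $\frac95$ in the first formula and $\frac98$ in the second. By Lemma \ref{lem roots}, $\rho(n,1)>\frac3{\sqrt5}\phi^{2n+1}$ and $\rho(n,n-1)>\frac3{\sqrt8}\psi^{2n-1}$. The logarithms of these inequalities are the ones we want.
\end{proof}

\subsection{Proof of Theorem \ref{thm box}}\label{sect box}
Choose a row $R_n=(v_0,\ldots,v_r)$ that contains both points $P=(q,p)$ and $P'=(q',p')$, and write $v_i=(q_i,p_i)$. For $1\le i\le r$, let
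\[\lambda_i(x,y)=\alpha_ix+\beta_iy\]
be the linear form that agrees with $L$ at $v_{i-1}$ and at $v_i$.

Let $0<i<r$ and write $v_{i+1}=kv_i-v_{i-1}$. The form $\lambda_{i+1}-\lambda_i$ vanishes at $v_i$. At $v_{i+1}$ it takes the value
\[\kappa_i=L(v_{i-1})+L(v_{i+1})-k\,L(v_i),\]
which is positive by Proposition \ref{prop convex}. Since $\det(v_i,v_{i+1})=1$, this means that
\begin{equation}\label{eq jump}
(\lambda_{i+1}-\lambda_i)(x,y)=\kappa_i\,(q_iy-p_ix).
\end{equation}
So the $\alpha_i$ decrease with $i$ and the $\beta_i$ increase.

The first form agrees with $L$ at $(1,0)$ and $(n,1)$, so Lemma \ref{lem ends} gives $\alpha_1=\alpha_+$ and $\beta_1>\beta_-$. The last form agrees with $L$ at $(1,1)$ and $(n,n-1)$, so the lemma gives $\alpha_r+\beta_r=\alpha_-+\beta_+$ and $\alpha_r>\alpha_-$, and hence $\beta_r<\beta_+$. Therefore
\begin{equation}\label{eq box}
\alpha_-<\alpha_i\le\alpha_+,\qquad\beta_-<\beta_i<\beta_+\qquad(1\le i\le r).
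\end{equation}

Let $G$ be the function on the sector $0\le y\le x$ that equals $\lambda_i$ on the cone spanned by $v_{i-1}$ and $v_i$. It is well defined, because adjacent forms agree on their common ray, and it agrees with $L$ on $R_n$. Cut the segment from $P$ to $P'$ into pieces that each lie in one cone, and add up the increments of $G$. We obtain
\[L(P')-L(P)=\sum_{i=1}^r\theta_i\,\lambda_i(P'-P)\]
with $\theta_i\ge0$ and $\sum\theta_i=1$. By \eqref{eq box}, the numbers $\alpha=\sum\theta_i\alpha_i$ and $\beta=\sum\theta_i\beta_i$ have the required properties. \qed

\subsection{Proof of Theorem \ref{main thm} (a) and (b)}
Let $(q,p),(q',p')\in F$ lie on a line of slope $a$, with $q<q'$. By Theorem \ref{thm box},
\begin{equation}\label{eq slope}
L(q',p')-L(q,p)=\beta\,(q'-q)\Bigl(a+\frac\alpha\beta\Bigr),\qquad\text{where}\quad\beta>0,\quad\frac{\alpha_-}{\beta_+}<\frac\alpha\beta<\frac{\alpha_+}{\beta_-}.
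\end{equation}
It remains to check that $\frac87<\frac{\alpha_-}{\beta_+}$ and $\frac{\alpha_+}{\beta_-}<\frac54$. After exponentiating, these inequalities read $(\frac98)^{15}>\psi^2$ and $(\frac95)^5>\phi^6$. Since $5\cdot9^4=32805>32768=8^5$, we have $(\frac98)^5>\frac95$, and so
\[\Bigl(\frac98\Bigr)^{15}>\Bigl(\frac95\Bigr)^3=5.832>3+\sqrt8=\psi^2.\]
Also $(\frac95)^5>18>9+4\sqrt5=\phi^6$. Thus the difference in \eqref{eq slope} is positive for $a\ge-\frac87$ and negative for $a\le-\frac54$. \qed

\begin{remark}
By \eqref{eq slope}, the Markov numbers increase for all slopes $a\ge-\alpha_-/\beta_+=-1.1432\ldots$ and decrease for all slopes $a\le-\alpha_+/\beta_-=-1.2416\ldots$. These are the bounds conjectured in \cite{LLRS}. Gaster \cite{G} proved them and showed that they cannot be improved.
\end{remark}

\subsection{Proof of Theorem \ref{main thm} (c)}
We verify the two examples given in \cite{LLRS}. The recurrences in the proof of Lemma \ref{lem ends} give
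\begin{gather*}
m(14,1)=514\,229,\qquad m(15,1)=1\,346\,269,\qquad m(24,1)=7\,778\,742\,049,\\
m(14,13)=7\,645\,370\,045,\qquad m(17,16)=1\,513\,744\,654\,945.
\end{gather*}
Starting from $m(2,1)=5$ and $m(3,1)=13$, the rule \eqref{eq rule} gives
\begin{align*}
m(5,2)&=3\cdot13\cdot5-1=194,\\
m(8,3)&=3\cdot13\cdot194-5=7561,\\
m(11,4)&=3\cdot13\cdot7561-194=294\,685,\\
m(19,7)&=3\cdot7561\cdot294\,685-13=6\,684\,339\,842,\\
m(13,5)&=3\cdot194\cdot7561-13=4\,400\,489,\\
m(18,7)&=3\cdot194\cdot4\,400\,489-7561=2\,561\,077\,037,\\
m(23,9)&=3\cdot194\cdot2\,561\,077\,037-4\,400\,489=1\,490\,542\,435\,045,\\
m(29,2)&=3\cdot m(14,1)\cdot m(15,1)-1=2\,076\,871\,684\,802.
\end{align*}
Hence $m(14,13)>m(19,7)<m(24,1)$ on the line $6x+5y=149$, and $m(17,16)>m(23,9)<m(29,2)$ on the line $7x+6y=215$. \qed

\section{A comment on the Markov distance}\label{sect comment}

The Markov distance of \cite{LLRS} attaches a number to every lattice point, whether or not its coordinates are coprime. For $v\in F$ and an integer $t\ge1$, its value at $tv$ is given by
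\begin{equation}\label{eq distance}
3m(tv)=K(v)\bigl(\rho(v)^t-\rho(v)^{-t}\bigr),
\end{equation}
see \cite[Lemma 6.2]{LLRS}. We take this formula as the definition. Huang \cite{Hu} proved the following theorem with the Ptolemy inequality. It also follows from the term $2\ln K(v)$ in Proposition \ref{prop convex}, of which we have so far used only the sign.

\begin{thm}
The numbers $m(q,p)$, for all integers $0<p<q$, increase along every line of slope $a\ge-\alpha_-/\beta_+$ and decrease along every line of slope $a\le-\alpha_+/\beta_-$.
\end{thm}

\begin{proof}
Let $P,P'$ be two such lattice points on the line, named so that the claim is $m(P)<m(P')$, and put $d=P'-P$. Choose a row that meets the rays from the origin through $P$ and $P'$, and keep the notation of Section \ref{sect box}. By \eqref{eq box} and the assumption on $a$, we have $\lambda_i(d)>0$ for all $i$.

Write $P=tv_h$ with $0<h<r$, and let $\rho=\rho(v_h)$ and $K=K(v_h)$. Then $G(P)=t\ln\rho$ and
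\[1<1+\rho^{-2}=K(1-\rho^{-2})\le K(1-\rho^{-2t})<K.\]
So \eqref{eq distance} gives $G(P)<\ln(3m(P))<G(P)+\ln K$. In the same way, $G(P')<\ln(3m(P'))$.

If $P'=t'v_h$, then $\lambda_h(d)>0$ forces $t'>t$, and the claim is clear from \eqref{eq distance}. Otherwise, consider the piecewise linear function $s\mapsto G(P+sd)$. By \eqref{eq jump}, its slope goes up by $\kappa_i\,|\det(v_i,d)|$ when $P+sd$ crosses the ray through $v_i$. The slope is positive just before $s=0$, and at $s=0$ it goes up by at least $\kappa_h$, since $\det(v_h,d)$ is a nonzero integer. Hence $G(P')-G(P)>\kappa_h>\ln K$ by Proposition \ref{prop convex}, and
\[\ln(3m(P'))>G(P')>G(P)+\ln K>\ln(3m(P)).\qedhere\]
\end{proof}

\end{document}
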